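# Lagrangian dispersion in quasi-Lagrangian Gaussian ensembles: Richardson law without a trapping phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the separation of two fluid particles in the Gaussian, time-correlated, quasi-Lagrangian velocity ensembles of Chaves, Gawędzki, Horvai, Kupiainen and Vergassola, with Hölder exponent $\alpha$ and correlation times $\propto\ell^{2\beta}$. For $\alpha+\beta<1<\alpha+2\beta$ we find the exact short-distance limit of the separation, in every dimension and for every compressibility. No ultraviolet cutoff is used, and the particles may start at the same point. The limit is a power of a Bessel process, which gives the Richardson law with explicit constants. In compressible ensembles the Bessel dimension is larger than the conjectured Kraichnan value. The predicted trapping phase is therefore absent, and the flow is spontaneously stochastic throughout the domain. On the line $\alpha+2\beta=1$ we prove the Richardson law at small Kubo number, including the $t^3$ law at the Kolmogorov point. In one dimension, an exact duality excludes a deterministic coalescing phase for all exponents.

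## 1. Introduction

This paper determines how two nearby particles separate in a random velocity field that is rough in space and correlated in time. In the frame of one particle, the position $\rho\in\mathbb R^d$ of the other obeys

$$d\rho=w(t,\rho)\,dt+\sqrt{2\kappa}\,dW,\qquad w(t,x)=v(t,x)-v(t,0).\tag{1.1}$$

Here $v$ is the quasi-Lagrangian velocity and $W$ is an independent Brownian motion. For $\kappa>0$ the equation has a unique strong solution [11], and the flow is defined by sending $\kappa$ to zero. We follow two observables: the **pair dispersion** $|\rho(t)|$, and the **exit time**, at which $|\rho|$ first goes from $\rho_0$ to $\gamma\rho_0$.

For velocities that are white in time, both observables can be computed exactly [2–4]. Chaves et al. [1] took $v$ to be a self-similar Gaussian field with finite correlation times. They conjectured that the separation is governed by the white-in-time Kraichnan model on scales where the correlation time is much shorter than the turnover time. From this they predicted a phase diagram with a trapping phase at strong compressibility.

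The closest rigorous result on (1.1) that we know of is due to Fannjiang [5]. He proved convergence to the Kraichnan model for incompressible velocities and square-integrable scalar data, with an ultraviolet cutoff tied to the scale of observation. Luongo and Pappalettera [6] have recently proved particle separation and anomalous dissipation for incompressible Eulerian Ornstein–Uhlenbeck fields, under conditions on the decorrelation rates. Fefferman and Mayboroda [7] proved Richardson dispersion at small Kubo number in a different incompressible model. Colombo, Hess-Childs and Rowan [8] proved uniqueness of trajectories for a class of random fields in the regime $\alpha+\beta>1$. These works do not address the compressible phase diagram of [1].

We show that the conjectured short-distance limit is correct for incompressible ensembles and false for all compressible ones, and we identify the true limit. The discrepancy is a drift of Wong–Zakai type [9]. Such a drift is known to matter when the Lagrangian gradient of a smooth compressible flow is prescribed [10]. In the rough case it changes the nature of the boundary point $\rho=0$. The main difficulty is to control the motion near that point, across infinitely many scales and uniformly in $\kappa$.

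Section 2 recalls the Kraichnan model and introduces the modified diffusion. Section 3 defines the ensembles and states the results. Section 4 proves the scaling limit. Section 5 treats one dimension, and Section 6 the deterministic domain. Three appendices contain the estimates on a single scale.

## 2. The Kraichnan model and its quasi-Lagrangian counterpart

### A. Possible flow behaviors

We use the terminology of [1]. A flow is **deterministic** if the law of $\rho(t)$ tends to a point mass at $0$ as $\rho_0\to0$. Otherwise we call it **stochastic**; unlike [1], we do not require the limit law to have a density. It is a **Richardson** flow if exit times shrink to zero with $\rho_0$. It is **locally separating** if, for $\gamma>1$, the probability of a finite exit time tends to one as $\rho_0\to0$, and **locally trapping** otherwise.

The Kraichnan model has a roughness exponent $\xi\in(0,2)$ and a compressibility degree $\wp\in[0,1]$. Its dispersion is a diffusion with generator proportional to $\rho^{\xi-a}\partial_\rho\rho^a\partial_\rho$, where $a$ equals

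$$a_{\rm Kr}=\frac{d+\xi}{1+\wp\xi}-1 .$$

For $\wp<d/\xi^2$ the flow is stochastic. For $\wp\ge d/\xi^2$, that is $a_{\rm Kr}\le\xi-1$, it is deterministic and particles coalesce [2,3].

### B. The modified generator

Let $1<\xi<2$, $m\ge0$ and $q_m=(q^2+m^2)^{1/2}$. Put

$$P(q)=\frac{1-\wp}{d-1}\,(1-\hat q\otimes\hat q)+\wp\,\hat q\otimes\hat q ,$$

with $P=\wp=1$ when $d=1$. Define

$$S_m(x)=\int\frac{1-\cos q\cdot x}{q_m^{d+\xi}}\,P(q)\,\frac{dq}{(2\pi)^d},\qquad 
\mathcal L_m=2S_m^{ij}\partial_i\partial_j+(\partial_jS_m^{ij})\,\partial_i .\tag{2.1}$$

The Kraichnan generator is the first term of $\mathcal L_m$ alone. Uniformly in $m$, we have $|S_m|\le C|x|^\xi$ and $|\nabla S_m|\le C|x|^{\xi-1}$, and $\nabla S_m$ is Hölder of order $\xi-1$. Also $S_m\to S_0$ in $C^1_{\rm loc}$ as $m\to0$.

Let $I=(2\pi)^{-d}\int(1-\cos q_1)|q|^{-d-\xi}dq$. The mean of $\hat q_1^2$ on the sphere, with weight $|\hat q_1|^\xi$, is $(1+\xi)/(d+\xi)$. Together with $\operatorname{tr}P=1$ and $P(q)q=\wp q$, this gives

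$$\operatorname{tr}S_0=I|x|^\xi,\qquad \hat x\cdot S_0\hat x=I\,\frac{1+\wp\xi}{d+\xi}\,|x|^\xi,\qquad \partial_jS_0^{ij}=\wp\,\partial_i\operatorname{tr}S_0 .$$

On radial functions, therefore, $\mathcal L_0=D_*\rho^{\xi-a}\partial_\rho\rho^a\partial_\rho$, with

$$D_*=2I\,\frac{1+\wp\xi}{d+\xi},\qquad 
\boxed{\,a=a_{\rm Kr}+\frac{\wp\xi(d+\xi)}{2(1+\wp\xi)}=\frac{(d+\xi)(2+\wp\xi)}{2(1+\wp\xi)}-1\,}\tag{2.2}$$

This exponent increases with $d$ and decreases with $\wp$. It equals $\xi/2$ for $d=1$. For $d\ge2$ we have $a+1\ge(2+\xi)^2/(2+2\xi)>2$. Thus $a>\xi-1$ in all cases, and the coalescence threshold is never reached.

Set $\sigma=1/(2-\xi)$ and $\delta=2\sigma(a+1-\xi)$. Let $\rho_*=Z^\sigma$, where $Z\ge0$ solves

$$dZ=(2-\xi)(a+1-\xi)D_*\,dt+(2-\xi)\sqrt{2D_*Z}\,dW.\tag{2.3}$$

Up to a linear time change, $Z$ is the squared Bessel process of dimension $\delta$. In particular, (2.3) has a unique solution [12, Ch. XI]. For $d=1$ we have $\delta=1$ and the origin reflects. For $d\ge2$ we have $\delta>2$ and the origin is never hit. Started from zero, $Z_t/((2-\xi)^2D_*t)$ has the Gamma law of shape $\delta/2$, so

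$$\mathbb E\,\rho_*(t)^n=C_n\,t^{n\sigma},\qquad C_n=\big((2-\xi)^2D_*\big)^{n\sigma}\,\frac{\Gamma(\delta/2+n\sigma)}{\Gamma(\delta/2)} .\tag{2.4}$$

## 3. Ensembles with temporal correlations

As in [1], $v$ is centered and Gaussian, with covariance

$$\mathbb E\,v(t,x)\otimes v(t',x')=D_2\int e^{-|t-t'|D_3q_{1/L}^{2\beta}}\;\frac{e^{iq\cdot(x-x')}}{q_{1/L}^{d+2\alpha}}\,P(q)\,\frac{dq}{(2\pi)^d}.\tag{3.1}$$

Here $0<\alpha<1$, $\beta>0$ and $0<L\le\infty$. When $L=\infty$, only $w$ is defined. From now on $\xi=2(\alpha+\beta)$. The domains of [1] are

- **A**: $\alpha+\beta>1$;
- **B**: $\alpha+\beta<1<\alpha+2\beta$;
- **C**: $\alpha+2\beta<1$.

We call $\alpha+2\beta=1$ the Kolmogorov line.

At scale $\ell$, the Kubo number (correlation time over turnover time) and the dispersion time are

$$\varepsilon(\ell)=D_2^{1/2}D_3^{-1}\ell^{\alpha+2\beta-1},\qquad \tau(\ell)=D_3D_2^{-1}\ell^{2-\xi}.$$

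The process $x_t=\rho(\tau(\ell)t)/\ell$ again solves (1.1). Its parameters are $D_2=D_3=\varepsilon^{-2}$ with $\varepsilon=\varepsilon(\ell)$, the inverse integral scale $m=\ell/L$, and the diffusivity $\kappa D_3/(D_2\ell^\xi)$, which we again call $\kappa$. A further rescaling by a factor $r$ acts as

$$(\varepsilon,m,\kappa)\mapsto(\varepsilon r^{\alpha+2\beta-1},\ mr,\ \kappa r^{-\xi}).\tag{3.2}$$

**Theorem 1.** *Let $\frac12<\alpha+\beta<1$, $d\ge1$ and $\wp\in[0,1]$. Let $\varepsilon,m,\kappa\to0$ at arbitrary relative rates, with $\kappa>0$. Let $|x_0|$ converge in law; $x_0$ may depend on the past of the field and of the noise. Assume one of the following:*

*(i) $\alpha+2\beta\ge1$;*

*(ii) $d\ge2$, and the limit of $|x_0|$ is almost surely positive.*

*Then $|x|$ converges in law in $C([0,\infty))$ to $\rho_*$. In case (i), if the $x_0$ are uniformly bounded, all positive moments of $|x_t|$ converge as well.*

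Case (i) includes $x_0=0$. Case (ii) gives the large-scale limit in the part $\alpha+\beta>\frac12$ of domain C, for $L=\infty$ and $d\geq2$.

To return to the original units, call any weak limit point of the laws of (1.1) as $\kappa\to0$ a *vanishing-noise limit*. If also $\rho(0)\to0$, simultaneously or afterwards, call it a *point-source limit*. Such limit points exist because $w$ is continuous and grows sublinearly.

**Corollary 2 (domain B).** *The following hold for all $d,\wp,D_2,D_3,L$.*

*(a) In every point-source limit, $|\rho(t)|/(D_2t/D_3)^\sigma$ converges in law as $t\to0$ to $\rho_*(1)$ started from zero. For every $n>0$,*

$$\mathbb E|\rho(t)|^n=(C_n+o(1))\,(D_2t/D_3)^{\frac{n}{2(1-\alpha-\beta)}}.$$

*(b) In every vanishing-noise or point-source limit, $\mathbb P(\rho(t)=0)=0$ for every $t>0$.*

*(c) As $\kappa\to0$ and then $\rho_0\to0$, the exit time divided by $\tau(\rho_0)$ converges in law on $[0,\infty]$ to the time that $\rho_*$ takes to go from $1$ to $\gamma$. This time is almost surely finite if $\gamma>1$ or $d=1$. Otherwise it is finite with probability $\gamma^{a-1}$.*

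**Corollary 3 (Kolmogorov line).** *Let $\alpha+2\beta=1$, and let $n,\eta>0$. There is $\varepsilon_0>0$ such that, if $D_2^{1/2}/D_3\le\varepsilon_0$, every point-source limit satisfies*

$$\Big|\,(D_2t/D_3)^{-\frac n{1-\alpha}}\,\mathbb E|\rho(t)|^n-C_n\Big|\le\eta
\qquad\text{whenever }\ 0<(D_2t/D_3)^{\frac1{1-\alpha}}\le\varepsilon_0L .$$

At $\alpha=\beta=\frac13$ and $L=\infty$, this makes $\mathbb E|\rho(t)|^2$ comparable to $t^3$ for all $t>0$ and every compressibility. For $d=3$ at this point, $\delta=9$ when $\wp=0$. When $\wp=1$, $\delta=37/7$, whereas the Kraichnan value is $11/7$.

These results modify the predictions of [1, Sect. 4] in three ways.

- The conjectured short-distance limit in domain B holds if and only if $\wp=0$.
- The flow in domain B was predicted to be locally trapping for $\wp\ge d/\xi^2$. This region is nonempty for $d\le3$, and it is all of B for $d=1$. In fact the flow is stochastic, Richardson and locally separating throughout B.
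- The limit diffusion is transient for every $\wp$ when $d\ge2$.

Here is a heuristic explanation, not used in the proofs. A particle in a compressible Eulerian field preferentially samples converging regions. A centered Gaussian model of the quasi-Lagrangian velocity omits this bias.

We do not determine the short-distance behavior in domain C, on the line $\alpha+\beta=1$, or on the Kolmogorov line at large Kubo number. Section 5 gives a constraint on these cases for $d=1$. We do not prove uniqueness of the vanishing-noise limit.

## 4. Scaling arguments

### A. A single scale

We work in rescaled units. For $k\in2^{\mathbb Z}$, let $v_k$ contain the modes with $k\le q_m<2k$, and put $w_k(t,x)=v_k(t,x)-v_k(t,0)$. These fields are independent and smooth in $x$, and $w=\sum_kw_k$. If $\Lambda$ is the Fourier multiplier $\varepsilon^{-2}q_m^{2\beta}$, then

$$v_k(t)=e^{-(t-s)\Lambda}v_k(s)+\tilde v_k^{\,s}(t),\qquad t\ge s.$$

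We call the first term the memory and the second the innovation. We allow any filtration $\mathcal F_t$ with two properties: the $v_k$ and $W$ are adapted, and for each $s$ the innovations $\tilde v_k^{\,s}$ and the later increments of $W$ are independent of one another and of $\mathcal F_s$.

The induction below needs a slightly wider class of processes than (1.1). A *solution in the ball* $B_R=\{|x|\le R\}$ is a continuous adapted process $x$, together with a progressively measurable extra drift $e$, such that

$$dx=(w(t,x)+e_t)\,dt+\sqrt{2\kappa}\,dW,\qquad |e_t|\le1,$$

on every time interval that $x$ spends in $B_R$. Nothing is required outside the ball. The class is invariant under time shifts. A solution given on a finite interval can be continued with $e=0$.

**Proposition 4.** *Let $1<\xi<2$. There is $c>0$ with the following property. Let $R\ge1$, $0<\varepsilon\le\frac12$, $m\ge0$ and $0<\kappa\le1$. For every solution in $B_{R+5}$ and every $\varphi\in C^3$ supported in $B_R$, there is a martingale $M$ with $M_0=0$ such that*

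$$\mathbb E\sup_{t\le T}\Big|\varphi(x_t)-\varphi(x_0)-\int_0^t(\mathcal L_m+\kappa\Delta+e_u\cdot\nabla)\varphi(x_u)\,du-M_t\Big|\le C_R\|\varphi\|_{C^3}(1+T)\,\varepsilon^c .\tag{4.1}$$

*Moreover, let $\Xi$ be the least constant such that $|x_t-x_s|\le\Xi|t-s|^{1/3}$ on all subintervals of $[0,1]$ spent in $B_{R+2}$. For all $p<\infty$, $\nu>0$ and all $\varepsilon>0$,*

$$\|\Xi\|_{L^p}\le C_{R,p,\nu}\min(\varepsilon,1)^{-\nu}.\tag{4.2}$$

The proof is in Appendices A–C.

### B. Escape from the origin

Proposition 4 does not determine the limit, because the constant path $x\equiv0$ solves the martingale problem for $\mathcal L_0$. We must show that the separation does not linger at zero. On the Kolmogorov line the error in (4.1) is the same at all scales, so it cannot be summed over scales. We use an induction that starts at the scale where molecular diffusion dominates.

**Lemma 5.** *Let $\alpha+\beta<1\le\alpha+2\beta$ and $0<\eta\le\frac12$. There are $T,\varepsilon_0>0$ such that, for $\varepsilon,m\le\varepsilon_0$ and $0<\kappa\le1$, every solution of the rescaled equation (1.1) satisfies*

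$$\mathbb E\int_0^T\mathbf 1_{\{|x_t|\le1\}}\,dt\le\eta T .$$

*Proof.* Note that $\xi>1$. On radial functions,

$$\mathcal L_0+\kappa\Delta=\psi^{-1}\partial_\rho\,(\kappa+D_*\rho^\xi)\,\psi\,\partial_\rho,\qquad 
\psi(\rho)=\rho^{d-1}(\kappa+D_*\rho^\xi)^{\frac{a-d+1}{\xi}-1}.$$

The quantity $\rho\psi'/\psi$ lies between $d-1$ and $a-\xi$. Put $b=\min(d,a+1-\xi)$, which is positive by (2.2). Then $\psi(y\rho)\ge y^{b-1}\psi(\rho)$ for $y\ge1$. Consequently the function $f_g$ defined by

$$f_g'(\rho)=\frac1{(\kappa+D_*\rho^\xi)\psi(\rho)}\int_0^\rho g\psi\tag{4.3}$$

solves $(\mathcal L_0+\kappa\Delta)f_g=g$ and obeys $|f_g'|\le C\|g\|_\infty\rho^{1-\xi}$, uniformly in $\kappa\in[0,1]$.

We choose constants in this order: $R$ large; $T\ge1$ large and $\omega\le1/(R+5)$ small; $r$ small; $\varepsilon_0$ small. Below, $o(1)$ tends to zero with $\varepsilon_0$ when the other constants are fixed, uniformly in $\kappa$ and in the solution.

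Call a solution in $B_{R+5}$ *admissible* if $|e_t|\le\omega|x_t|$ in that ball, and write

$$O(U)=\frac1T\,\mathbb E\int_0^T\mathbf 1_{\{|x_t|\in U\}}\,dt .$$

We prove $O([0,3])\le\eta$ for all admissible solutions.

*Time spent away from the origin.* Take smooth $g_0,g_1$ with values in $[0,1]$. Let $g_0=1$ on $[r,3]$, with support in $[r/2,4]$. Let $g_1=1$ on $[5,R-1]$, with support in $[4,R]$. Put $g=g_0-\lambda g_1$, where $\lambda$ is determined by $\int g\psi=0$. The growth of $\psi$ gives $\lambda\le CR^{-b}$.

We normalize $f_g$ to vanish for $\rho\ge R$. Then $|f_g|+|\rho f_g'|\le CR^{2-\xi}$, independently of $r$ and $\kappa$. The $C^3$ norm of $f_g(|x|)$ is bounded in terms of $r$ and $R$ alone. Taking expectations in (4.1),

$$O([r,3])\le CR^{-b}+CR^{2-\xi}(T^{-1}+\omega)+o(1).$$

Fix $R$, and then $T$ and $\omega$, so that the explicit terms total at most $\eta/8$. For any $r$, and for small $\varepsilon_0$,

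$$O([r,3])\le\eta/4 .\tag{4.4}$$

*The diffusive scale.* If $r^\xi\le\kappa\le1$, take instead $g_0=1$ on all of $[0,3]$. Near the origin $f_g(|x|)=\text{const}+|x|^2G(|x|^\xi)$ with $G$ smooth. This is $C^3$ because $\xi>1$, uniformly in this range of $\kappa$. The same argument gives $O([0,3])\le\eta/4$.

*The induction step.* Let $\kappa<r^\xi$, and assume the claim for the parameters obtained from (3.2). These still satisfy the hypotheses, because $\alpha+2\beta\ge1$. Finitely many such rescalings lead to the previous case.

Take $r^{2-\xi}\le\frac12$ and $\theta=Tr^{2-\xi}\le1$. Fix a time $s$, and let $F=\{|x_s|\le3\}$. Construct a field $v'$ on $[s,\infty)$ with the same innovations as $v$, but with a fresh, independent, stationary value at time $s$. Then $v'$ is independent of $\mathcal F_s$, and

$$w(t)-w'(t)=e^{-(t-s)\Lambda}\big(w(s)-w'(s)\big).$$

This difference vanishes at $x=0$. Let $\Omega$ be the event that its Lipschitz constant on $B_{R+5}$ is at most $\omega$ for all $t\in[s+\theta,s+2\theta]$. By (A.4), $\mathbb P(\Omega^c)=o(1)$. Add $v'(s)$ to the filtration, so that $\Omega$ is known at time $s$.

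On $\Omega$, during $[s+\theta,s+2\theta]$, the process $x$ is a solution for the field $w'$, with extra drift at most $2\omega|x|$. Rescaling by $r$ multiplies this bound by $r^{2-\xi}$, so the rescaled process is admissible. On $\Omega^c$, replace $x$ by a constant outside the ball. Conditioning on $F$ does not change the law of $v'$ or of the later noise. The induction hypothesis therefore gives

$$\frac1\theta\int_{s+\theta}^{s+2\theta}\mathbb P(F,\ |x_t|\le r)\,dt\le\eta\,\mathbb P(F)+o(1).$$

For $F^c$, apply (4.1) from time $s$ to a fixed $\varphi\ge0$ that equals $1$ on $B_1$ and is supported in $B_2$. This gives $\mathbb P(F^c,|x_t|\le r)\le C\theta+o(1)$ for $s\le t\le s+2\theta$.

Add the two bounds and average over $s\in[0,T]$:

$$O([0,r])\le\eta\,O([0,3])+C\theta+o(1).$$

Choose $r$, and then $\varepsilon_0$, so that the last two terms total at most $\eta/4$. With (4.4) we obtain $O([0,3])\le\frac12O([0,3])+\frac\eta2$. This closes the induction. ∎

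### C. Pair dispersion

*Proof of Theorem 1.* Apply (4.1) and optional stopping to a bump function at scale $R$, for which $|\mathcal L_m\varphi|\le CR^{\xi-2}$. We get

$$\mathbb P\big(\sup_{t\le T}|x_t|\ge R\big)\le\mathbb P(|x_0|\ge R/2)+CTR^{\xi-2}+o(1).$$

So the processes stay in compact sets with high probability. By (4.1), each $\varphi(x_t)$ is uniformly close to a martingale plus the integral of a bounded process. These two properties imply tightness [13, Ch. 3, Theorems 9.1 and 9.4]. Every limit point, still denoted by $x$, is continuous and solves the martingale problem for $\mathcal L_0$ on $C_c^\infty(\mathbb R^d)$.

Use (4.3) with $\kappa=0$, and with smooth $g_j\ge0$ that vanish near zero and increase to $1$ on $(0,\infty)$. Normalize $f_{g_j}(0)=0$. Then, locally uniformly,

$$f_{g_j}\to\frac{\rho^{2-\xi}}{(2-\xi)(a+1-\xi)D_*}.$$

Hence, with $Z=|x|^{2-\xi}$, the process

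$$Z_t-(2-\xi)(a+1-\xi)D_*\int_0^t\mathbf 1_{\{x_u\ne0\}}\,du$$

is a continuous local martingale. On $\{Z>0\}$ its bracket is $2(2-\xi)^2D_*Z\,dt$, by the martingale problem. The bracket does not charge $\{Z=0\}$, by the occupation time formula. Thus $Z$ solves (2.3), provided that it spends no time at zero.

In case (ii), $Z$ solves (2.3) up to its first zero. Since $\delta>2$, it has no zero.

In case (i), apply Lemma 5 at a fixed scale $\ell\le1$, on consecutive time intervals. In the limit,

$$\mathbb E\int_0^t\mathbf 1_{\{|x_u|<\ell\}}\,du\le\eta\,(t+T\ell^{2-\xi}).$$

Let $\ell\to0$ and then $\eta\to0$. The time spent at zero vanishes, and convergence in law follows.

For the moments it suffices to bound $\mathbb E|x_t|^n$ uniformly, for each $n$ and $t$. In case (i), the Kubo number does not decrease with the scale. So (4.2), applied at a large scale $\ell$, gives

$$\mathbb P\big(\sup_{u\le t}|x_u|\ge3\ell\big)\le C\varepsilon^{-\nu p}\ell^{-(2-\xi)p/3}.$$

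Put $\ell_1=\varepsilon^{-\nu_1}$ and $\nu=\nu_1(2-\xi)/6$. For $\ell\ge\ell_1$, the right side is at most $C\ell^{-(2-\xi)p/6}$. Paths that leave $B_{3\ell_1}$ therefore contribute a bounded amount to every moment.

Now take $\varphi=(1+|x|^2)^{n/2}\chi(x/\ell_1)$, where $\chi$ is a cutoff equal to $1$ on $B_3$ and supported in $B_4$. Then $|(\mathcal L_m+\kappa\Delta)\varphi|\le C(1+|x|^2)^{n/2}$. The error in (4.1), applied at scale $\ell_1$, is at most $C\ell_1^{n+3}(\varepsilon\ell_1^{\alpha+2\beta-1})^c$. This is bounded if $\nu_1$ is small. We obtain

$$\mathbb E\varphi(x_t)\le C+C\int_0^t\big(1+\mathbb E\varphi(x_u)\big)\,du ,$$

and Gronwall's inequality completes the proof. ∎

*Proof of Corollaries 2(a) and 3.* Theorem 1 holds along every sequence. Hence the law and the moments of $|x_1|$ are uniformly close to those of $\rho_*(1)$ once $\varepsilon,m,\kappa,|x_0|$ are all small. Take $\ell=(D_2t/D_3)^\sigma$, so that $\tau(\ell)=t$. The bounds on higher moments allow passage to any point-source limit.

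In domain B, $\varepsilon(\ell)$ and $\ell/L$ tend to zero with $t$. On the Kolmogorov line, $\varepsilon(\ell)=D_2^{1/2}/D_3$ and $\sigma=1/(1-\alpha)$. ∎

*Proof of Corollary 2(b).* Restart the process at time $t-\tau(\ell)$ and rescale by $\ell$. Let $\kappa\to0$ and then $\ell\to0$, and fix $r<1$.

By (4.1), the event $\{|x_0|>R,\ |x_1|<r\}$ has probability at most $CR^{\xi-2}+o(1)$. On $\{|x_0|\le R\}$, Theorem 1 applies along subsequences. The comparison theorem for (2.3) bounds the limiting probability by $\mathbb P(\rho_*(1)\le r)$ for the process started from zero. Thus

$$\mathbb P(\rho(t)=0)\le CR^{\xi-2}+\mathbb P(\rho_*(1)\le r).$$

Let $R\to\infty$ and $r\to0$. ∎

### D. Exit time

*Proof of Corollary 2(c).* Apply Theorem 1 with $\ell=\rho_0$. The process $\rho_*$ crosses a positive level immediately after reaching it. The hitting time of $\gamma$, with values in $[0,\infty]$, is therefore almost surely a continuous functional of the path. The hitting probabilities follow from the scale function $\rho^{1-a}$ and, for $d=1$, from the reflection at zero. ∎

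## 5. One-dimensional ensembles

For $d=1$ there is an exact identity that requires no small parameter. It is an instance of Siegmund duality [14]. Let $\rho^x$ be the solution of (1.1) started at $x\in\mathbb R$.

**Proposition 6.** *For $d=1$, all parameters in (3.1), and all $\kappa,t>0$,*

$$\mathbb P(\rho^x(t)\ge y)=\mathbb P(\rho^y(t)\le x).\tag{5.1}$$

*Proof.* Fix $w$ and put $U(s,y)=\mathbb P(\rho^x(s)\ge y\mid w)$. Integrating the Fokker–Planck equation gives

$$\partial_sU=\kappa\,\partial_y^2U-w\,\partial_yU,\qquad U(0,y)=\mathbf 1_{\{y\le x\}}.$$

By the Feynman–Kac formula, $U(t,y)=\mathbb P(Y_t\le x\mid w)$, where $Y_0=y$ and $dY=-w(t-s,Y)\,ds+\sqrt{2\kappa}\,dW$. The fields $-w(t-s,\cdot)$ and $w(s,\cdot)$ have the same law as processes in $s\in[0,t]$. Averaging over $w$ gives (5.1). ∎

Taking $y=x$ gives $\mathbb P(\rho^x(t)\ge x)=\frac12$ at all times. This agrees with the value $\delta=1$ found above. In the coalescing Kraichnan phase, the same probability tends to zero as $t\to\infty$. The large-scale limit conjectured in [1] for domain C therefore also fails when $d=1$ and $\alpha+\beta\ge\frac12$.

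Suppose next that a vanishing-noise limit of $\rho^y(t)$, with $y>0$, has an atom of mass $p>0$ at zero. By (5.1), along the same sequence of diffusivities, $\liminf\mathbb P(\rho^x(t)\ge y)\ge p$ for every $x>0$. The flow is then not deterministic. In one dimension, a flow that is both deterministic and coalescing occurs nowhere in the $(\alpha,\beta)$ plane.

## 6. The deterministic domain

For completeness we show that $\alpha+\beta=1$ is the true boundary of the stochastic behavior found in domain B. The same threshold appears in the uniqueness theorem of [8]. At the pinned origin a short argument suffices. It also excludes Richardson behavior in domain A, a question left open in [1].

**Proposition 7.** *Let $\alpha+\beta>1$ and $T<\infty$. There are $\lambda>\frac12$ and an almost surely finite $C$ such that every solution of $\dot\rho=w(t,\rho)$ with $|\rho(0)|\le1/C$ satisfies, on $[0,T]$,*

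$$C^{-1}|\rho(0)|\le|\rho(t)|\le C|\rho(0)|,\qquad|\rho(t)-\rho(0)|\le C|\rho(0)|\,t^\lambda .$$

*Proof.* Choose $\frac12<\lambda<\lambda'<1$ with $\alpha+2\beta(1-\lambda')>1$. Sum (A.3), using the exponent $\lambda'$ for $k\ge1$ and the exponent $1$ for $k<1$. By Kolmogorov's criterion, $\int_s^tw(u,\cdot)\,du$ has Lipschitz constant at most $H|t-s|^\lambda$ on $B_1$, with $H<\infty$ almost surely. This integral vanishes at the origin. So (A.5) gives, on an interval $J$ spent in $B_1$,

$$|\rho(t)-\rho(s)|\le H|\rho(s)|\,|t-s|^\lambda+C H[\rho]_\lambda|t-s|^{2\lambda}.$$

If $J$ is short enough, depending only on $H$, it follows that $[\rho]_\lambda\le2H\sup_J|\rho|$ and $\sup_J|\rho|\le2\inf_J|\rho|$. Iterate over finitely many intervals. ∎

Vanishing-noise limits, taken jointly with $w$, are carried by solutions of this equation. Hence the flow in domain A is deterministic, and its exit times stay bounded away from zero in probability as $\rho_0\to0$.

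## Appendix A

This appendix fixes notation and collects the Gaussian estimates.

For deterministic $Y$, write $X\prec Y$, or $X=O_\prec(Y)$, if $\|X\|_{L^p}\le C_{p,\nu}\varepsilon^{-\nu}Y$ for all $p<\infty$ and $\nu>0$. The constants must be uniform in $\varepsilon\le\frac12$, $m$, $\kappa\le1$, $k$, the times and the solution. The relation is preserved by products and conditional expectations.

An event is *negligible* if its probability is $O(\varepsilon^n)$ for every $n$. Every quantity that we integrate over such an event has moments bounded by powers of $1/\varepsilon$, so these events can be discarded.

Let $\|\cdot\|$ be the supremum norm on $B_{R+5}$. Put $\tau_k=\varepsilon^2k^{-2\beta}$ and

$$V_j(k)=\begin{cases}\varepsilon^{-1}k^{1-\alpha},&k\le1,\\ \varepsilon^{-1}k^{j-\alpha}\log(2k),&k>1.\end{cases}$$

For $j\le2$, $i\le1$ and $\frac12\le\lambda\le1$,

$$\sup_{0\le t\le1}\|\nabla^jw_k(t)\|\prec V_j(k),\tag{A.1}$$

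$$\Big\|\,\|\partial_u^i\nabla^je^{-u\Lambda}w_k(s)\|\,\Big\|_{L^p}\le C_p\,u^{-i}\,V_j(k)\,e^{-u/2\tau_k},\tag{A.2}$$

$$\Big\|\,\big\|\nabla^j\!\int_s^tw_k(u)\,du\big\|\,\Big\|_{L^p}\le C_p\,V_j(k)\,|t-s|^\lambda\,\tau_k^{1-\lambda}.\tag{A.3}$$

To see this, note that $\nabla^jv_k$ has standard deviation at most $C\varepsilon^{-1}k^{j-\alpha}$, and that its modes decay at rates comparable to $1/\tau_k$. Integration in time multiplies the variance by at most $C\min(|t-s|^2,|t-s|\tau_k)$.

For $k\le1$, use $w_k(t,0)=0$ and Sobolev embedding on the ball. For $k>1$, use Sobolev embedding on cubes of side $1/k$. For (A.1), also use Kolmogorov's criterion on time intervals of length $\tau_k$. The supremum on each cell has Gaussian tails, so the maximum over the cells costs only a logarithm. Estimates (A.2) and (A.3) hold for all $\varepsilon>0$ and $\beta>0$.

For $\varepsilon\ge\frac12$, the same argument bounds all moments of $\sup_{t\le1}\|w(t)\|$ uniformly. This proves (4.2) in that range.

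When $\alpha+\beta<1$, fix $\vartheta\in(\frac12,1)$ with $2\beta\vartheta<1-\alpha$, and put $c_2=2\vartheta-1$. Use $e^{-y}\le Cy^{-\vartheta}$ for $k\le1$, and $e^{-y}\le C_ny^{-n}$ with $n$ large for $k>1$. Then (A.2) gives

$$\mathbb E\sup_{\theta\le u\le2\theta}\|\nabla e^{-u\Lambda}w(s)\|\le C_\theta\,\varepsilon^{c_2}.\tag{A.4}$$

Finally, we use the nonlinear Young inequality [15]. Write $[y]_\mu$ for the Hölder seminorm of a path. Let $f$ be continuous, and suppose that $\int_s^tf(u,\cdot)\,du$ has Lipschitz constant at most $H|t-s|^\lambda$ for all $s<t$. If $\lambda+\mu>1$, then

$$\Big|\int_s^t\big(f(u,y_u)-f(u,y_s)\big)\,du\Big|\le C_{\lambda,\mu}\,H\,[y]_\mu\,|t-s|^{\lambda+\mu}.\tag{A.5}$$

## Appendix B

Here we show that high wave numbers have a small effect along the trajectory. We condition slightly in the past, in the spirit of stochastic sewing [16].

Since $\xi>1$, we have $1-\alpha-2\beta<\alpha$. So we can fix $\zeta>0$ with

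$$c_1:=\min\{\zeta,\ 1-(1+\zeta)(1-\alpha-2\beta)_+/\alpha\}>0 .$$

Put $k_*=\varepsilon^{-(1+\zeta)/\alpha}$. Then $\varepsilon k^{1-\alpha-2\beta}\le\varepsilon^{c_1}$ for $1\le k\le k_*$.

Let $\chi$ be a smooth cutoff, equal to $1$ on $B_{R+2}$ and supported in $B_{R+3}$. For dyadic $K\ge1$, set

$$g_k(u)=\chi(x_u)w_k(u,x_u),\qquad g=\sum_{k>K}g_k,\qquad w^<=\sum_{k\le K}w_k,\qquad\eta_K=K^{1-\xi}+\varepsilon^{c_1}.$$

Let $\mathcal G_s$ be generated by $\mathcal F_s$ and the whole history of $w^<$, including its future. We claim that, for $0\le s\le t\le1$,

$$\int_s^t\big|\mathbb E[g(u)\mid\mathcal G_s]\big|\,du\prec\varepsilon+\eta_K(t-s),\qquad\int_s^tg(u)\,du\prec\eta_K(t-s)^{1/2}.\tag{B.1}$$

By (A.1), the terms with $k>k_*$ sum to $O_\prec(\varepsilon^\zeta)$ pointwise. It remains to treat the $O(\log(1/\varepsilon))$ values $K<k\le k_*$.

Put $h_k=\tau_k\log^2(1/\varepsilon)$ and $u'=u-h_k\ge0$. On $[u',u]$, let $y$ solve the equation with drift $\sum_{k'<k}w_{k'}$, the same noise $W$, and $y_{u'}=x_{u'}$. Let $\mathcal H$ be generated by $\mathcal F_{u'}$, $W$ and all $w_{k'}$ with $k'<k$. Then $y$ is $\mathcal H$-measurable, while the innovation of $v_k$ after $u'$ is independent of $\mathcal H$. By (A.2),

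$$\mathbb E[\chi(y_u)w_k(u,y_u)\mid\mathcal H]=\chi(y_u)\,\big(e^{-h_k\Lambda}w_k(u')\big)(y_u)\prec\varepsilon .$$

We now compare $x$ with $y$. Their drifts in $B_{R+5}$ are $O_\prec(\varepsilon^{-1})$, and $h_k\prec\varepsilon^2$. Outside a negligible event, neither path travels a unit distance in that ball during $[u',u]$. So either $\chi$ vanishes along both paths, or both stay in the ball.

In the second case, $h_k$ times the Lipschitz constant of the drift of $y$ is $O_\prec(\varepsilon k^{1-\alpha-2\beta})$. It is therefore at most $1$ outside a negligible event. Gronwall's inequality gives

$$|x_u-y_u|\prec h_k(\varepsilon^{-1}k^{-\alpha}+1).$$

The Lipschitz constant of $\chi w_k$ is $O_\prec(\varepsilon^{-1}k^{1-\alpha})$. Multiplying the two bounds, we find

$$\mathbb E[g_k(u)\mid\mathcal H]\prec k^{1-\xi}+\varepsilon^{c_1}.\tag{B.2}$$

For $u\ge s+h_k$ we have $\mathcal G_s\subset\mathcal H$, so (B.2) applies to $\mathbb E[g_k(u)\mid\mathcal G_s]$. The initial interval $[s,s+h_k]$ contributes $O_\prec(h_k\varepsilon^{-1}k^{-\alpha})=O_\prec(\varepsilon)$. Summing over $k$ gives the first bound in (B.1).

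For the second bound, cut $[s,t]$ into blocks of length $h_k$. Each block integral of $g_k$ is $O_\prec(\min(h_k,t-s)\,\varepsilon^{-1}k^{-\alpha})$. Use this directly for the first block and for a possible incomplete last block.

From each other block integral, subtract its conditional mean given $\mathcal F$ at the start of the preceding block. By (B.2), these means total $O_\prec((t-s)(k^{1-\xi}+\varepsilon^{c_1}))$. The centered even blocks are martingale differences, and so are the centered odd blocks. Burkholder's inequality bounds their sums by

$$O_\prec\big((t-s)^{1/2}h_k^{1/2}\varepsilon^{-1}k^{-\alpha}\big)=O_\prec\big((t-s)^{1/2}k^{-\xi/2}\big).$$

Since $k^{-\xi/2}\le k^{1-\xi}$, summation over $k$ completes the proof of (B.1).

## Appendix C

We now prove Proposition 4 by a second-order expansion over short time steps, as in Davie's approach to rough equations [17]. We may assume that $\|\varphi\|_{C^3}\le1$ and that $\varepsilon$ is small. Put

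$$A_{st}(z)=\int_s^tw^<(u,z)\,du,\qquad N_{st}=\int_s^t\big(g(u)+\chi(x_u)e_u\big)\,du+\sqrt{2\kappa}\,(W_t-W_s).$$

While $x$ stays in $B_{R+2}$,

$$x_t-x_s=\int_s^tw^<(u,x_u)\,du+N_{st}.\tag{C.1}$$

**Hölder estimate.** Take a small $\nu_0>0$, and put $\lambda=\frac12+2\nu_0$ and $\mu=\frac12-\nu_0$. Let $H$ be the least constant such that $\|A_{st}\|_{C^2}\le H|t-s|^\lambda$ on $[0,1]$.

Sum (A.3) with the exponent $\frac12+3\nu_0$. The sum over $k\le1$ converges because $\alpha+\beta<1$. Kolmogorov's criterion gives $H\prec\varepsilon^{-6\nu_0}K^2$. Likewise, (B.1) gives $[N]_\mu\prec1$.

By (A.5) and (C.1), on an interval spent in $B_{R+2}$,

$$|x_t-x_s|\le H|t-s|^\lambda+CH[x]_\mu|t-s|^{\lambda+\mu}+[N]_\mu|t-s|^\mu .$$

On subintervals of length $(2C(1+H))^{-1/\lambda}$, this gives $[x]_\mu\le2(H+[N]_\mu)$. Adding up the subintervals, the supremum $\Xi_\mu$ of $[x]_\mu$ over all intervals spent in $B_{R+2}$ satisfies

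$$\Xi_\mu\le C(1+H)^2(H+[N]_\mu).$$

With $K=1$ we get $\Xi_\mu\prec\varepsilon^{-18\nu_0}$. Since $\Xi\le\Xi_\mu$ and $\nu_0$ is arbitrary, (4.2) follows.

**One time step.** Now let $K$ be a power of $2$ comparable to $\varepsilon^{-\nu_0}$. Let $h=\varepsilon^{c_2/2}$ and $t=s+h$. Write $\Pi$ for factors $\varepsilon^{-C\nu_0}$, where $C$ is an absolute constant. Choose $\nu_0$ so small that all such factors below are at most $h^{-1/4}$.

Outside a negligible event, $x$ travels less than a unit distance in $B_{R+2}$ during the step. If $|x_s|>R+1$, then $\varphi$ and its derivatives vanish along the step. Otherwise (C.1) holds throughout the step.

Put $z=x_s$, $A=A_{st}(z)$ and $N=N_{st}$. Then

$$x_t-x_s=A+N+Q+Q'+O_\prec(\Pi h^{3/2}),\tag{C.2}$$

where

$$Q=\int_s^t(A_{su}(z)\cdot\nabla)w^<(u,z)\,du,\qquad Q'=\int_s^t(N_{su}\cdot\nabla)w^<(u,z)\,du .$$

To prove (C.2), expand $w^<(u,x_u)$ to first order around $z$. By (A.5), the Taylor remainder integrates to at most $CH\Xi_\mu^2h^{\lambda+2\mu}$. Also by (A.5), the path $x_u-z-A_{su}(z)-N_{su}$ has $\mu$-Hölder seminorm at most $CH\Xi_\mu h^\lambda$. Its contribution to the linear term is thus at most $CH^2\Xi_\mu h^{2\lambda+\mu}$. Both exponents of $h$ are at least $\frac32$.

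The same bounds give $A,N\prec\Pi h^{1/2}$ and $Q,Q'\prec\Pi h$. Taylor's formula now yields

$$\varphi(x_t)-\varphi(x_s)=\nabla\varphi(z)\cdot(A+N+Q+Q')+\tfrac12\nabla^2\varphi(z):(A+N)^{\otimes2}+O_\prec(\Pi h^{3/2}).\tag{C.3}$$

We compute the conditional mean of each term, for $z\in B_R$.

**Terms containing only $w^<$.** Split $w^<$ into its memory and its innovation at time $s$. By (A.2) and $\int_0^1e^{-u/2\tau_k}du\le2\tau_k^\vartheta$,

$$\int_0^h\|e^{-u\Lambda}w^<(s)\|_{C^1}\,du\prec\Pi\varepsilon^{c_2}=\Pi h^2 .$$

Hence $\mathbb E[A\mid\mathcal F_s]\prec\Pi h^2$.

In the quadratic expressions $A\otimes A$ and $Q$, the mixed memory–innovation terms have zero conditional mean. The pure memory terms, and their expectations at any fixed point, are $O_\prec(\Pi h^4)$. Up to this error, the conditional means are the stationary means at a fixed point, evaluated at $z$.

Put $\Theta(q)=1-(1-e^{-h\Lambda})/(h\Lambda)$. By (3.1), the stationary means of $A\otimes A$ and $Q$ are, respectively,

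$$4h\int_{q_m<2K}\frac{1-\cos q\cdot z}{q_m^{d+\xi}}\,P\,\Theta\,\frac{dq}{(2\pi)^d},\qquad 
h\int_{q_m<2K}\frac{\sin q\cdot z}{q_m^{d+\xi}}\,Pq\,\Theta\,\frac{dq}{(2\pi)^d}.$$

Choose $\vartheta'\in(0,1)$ with $\xi+2\beta\vartheta'<2$, and use $0\le1-\Theta\le(h\Lambda)^{-\vartheta'}$. The two expressions become $4hS_m(z)$ and $h\,\partial_jS_m^{\cdot j}(z)$, with errors $O(h\varepsilon^{\vartheta'}+hK^{1-\xi})$. The second expression is the drift missing from the Kraichnan generator.

**Terms containing $N$.** Since $\varepsilon\le h^2$, (B.1) gives

$$\mathbb E[N\mid\mathcal G_s]=\mathbb E\Big[\int_s^t\chi(x_u)e_u\,du\,\Big|\,\mathcal G_s\Big]+O_\prec(h^2+h\eta_K),$$

$$\mathbb E[N\otimes N\mid\mathcal F_s]=2\kappa h\,\mathrm{Id}+O_\prec(h\eta_K+h^{3/2}).$$

Next, $Q'=\int_s^t(dN_{su}\cdot\nabla)A_{ut}(z)$. Both $A$ and $\nabla A_{ut}(z)$ are $\mathcal G_s$-measurable and of size $O_\prec(\Pi h^{1/2})$. The Brownian part of $N$ has zero mean given $\mathcal G_s$. The first bound in (B.1) therefore gives

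$$\mathbb E[A\otimes N\mid\mathcal G_s]\prec\Pi h^{3/2},\qquad\mathbb E[Q'\mid\mathcal G_s]\prec\Pi h^{3/2}.$$

**Summation over steps.** Define

$$Y_t=\varphi(x_t)-\varphi(x_0)-\int_0^t(\mathcal L_m+\kappa\Delta+e_u\cdot\nabla)\varphi(x_u)\,du .$$

The functions $(\mathcal L_m+\kappa\Delta)\varphi$ and $\nabla\varphi$ are Hölder of order $\xi-1$. Replacing $z$ by $x_u$ in them, during one step, costs $O_\prec(h\cdot h^{(\xi-1)/4})$. Inserting the conditional means in (C.3), we find some $c'>0$ such that

$$\mathbb E[Y_{s+h}-Y_s\mid\mathcal F_s]\prec h\varepsilon^{c'},\qquad\sup_{s\le u\le s+h}|Y_u-Y_s|\prec h^{1/4}.$$

On the grid $h\mathbb N$, let $M$ be the sum of the conditionally centered increments of $Y$. Between grid points, put $M_u=\mathbb E[M_{(j+1)h}\mid\mathcal F_u]$ for $jh\le u\le(j+1)h$.

At grid points up to time $T$, the supremum of $|Y-M|$ is $O_\prec((1+T)\varepsilon^{c'})$. By Doob's inequality, the oscillation of $M$ within one step is $O_\prec(h^{1/4})$. Using eighth moments, the largest oscillation of $Y$ or $M$ over at most $(1+T)/h$ steps has mean at most $C_\nu(1+T)\varepsilon^{-\nu}h^{1/8}$. This proves (4.1). ∎
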